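\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\Csum}{\mathcal{C}^{\mathrm{FB}}_{\mathrm{sum}}}
\newcommand{\Csym}{\mathcal{C}^{\mathrm{FB}}_{\mathrm{sym}}}
\newcommand{\Id}{I_{\mathrm{dir}}}
\newcommand{\Ic}{I_{\mathrm{cr}}}
\newcommand{\Is}{I_{\mathrm{sum}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\begin{document}

\title{A Short Proof of the Symmetric Feedback Capacity of the $K$-user Cyclic Z-Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $K$-user cyclic Z-interference channel, the users form a ring and each receiver is disturbed by one neighboring transmitter. Tandon, Mohajer and Poor found its symmetric feedback capacity exactly for the linear deterministic model and within three bits for the Gaussian model, by treating five interference regimes in each model. Here both results are derived from one coding scheme and one genie-aided inequality. The scheme is a Han--Kobayashi code in which a single user sends an extra stream around the ring. Every receiver hears this stream twice, with different delays, and therefore needs to decode it on only one of its two links. Within each model the input distribution and the rates are given by the same formulas for all channel gains. The gap between the Gaussian bounds is reduced to one bit per user.
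\end{abstract}

\section{Introduction}
Feedback lets a transmitter overhear the interference at its own receiver, and hence relay information for another user. The $K$-user cyclic Z-interference channel (CZIC), which arises from the soft handoff model of a cellular network \cite{Somekh}, is a network in which the value of such relaying can be computed. Without feedback, Zhou and Yu \cite{ZhouYu} showed that the Han--Kobayashi scheme \cite{HK}, with the power split of Etkin, Tse and Wang \cite{ETW}, is approximately optimal for the symmetric Gaussian CZIC. With feedback and $K=2$, Suh and Tse \cite{SuhTse} found the capacity region of the linear deterministic (LD) model of \cite{ADT} and approximated that of the Gaussian model.

The symmetric feedback problem for general $K$ was solved by Tandon, Mohajer and Poor \cite[Theorems 1 and 2]{TMP}. Their answer has five regimes, and their proof, the only one we know of, follows this division. For the LD model it uses three feedback schemes and a cited scheme without feedback. For the Gaussian model it uses five schemes, each with its own power allocation, decoding constraints and gap calculation. Marginal values of the gains, where some of the assigned rates vanish, require further arguments.

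In this paper we prove both theorems with a single scheme. Once the private signals are treated as noise, each receiver sees a two-user multiple access channel (MAC). A symmetric code without feedback operates on the diagonal of the MAC region, which may leave spare rate on one of the two links. We fill the spare rate with one stream, which belongs to one user and is repeated by all the others. The stream then appears on both links of every receiver, but with different delays. By going through the blocks either forward or backward, the receiver can always meet each piece of the stream first on the link that has room for it. The five regimes play no part in the construction and appear only when the final formula is evaluated.

The ingredients have the following origins. Relaying decoded interference around the ring is the idea of \cite{TMP}, where all users do so for their own messages at once. The combination of message splitting, block Markov encoding and backward decoding is used for $K=2$ in \cite{SuhTse}. Our auxiliary random variable, and the term-by-term comparison of inner and outer bounds, follow Telatar and Tse \cite{TelatarTse}. The converse is that of \cite{TMP}, with its two types of bounds merged into one lemma. Our contribution is the single stream, with its decoding order and its choice of rates, which replaces all the separate schemes. Apart from elementary properties of entropy, we rely only on the textbook random coding bounds for point-to-point and multiple access channels.

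Section \ref{sec:model} puts the two models in a common form, and Section \ref{sec:main} states the results. The scheme is given in Section \ref{sec:code} and the converse in Section \ref{sec:upper}. Section \ref{sec:gauss} rewrites the Gaussian bounds in the form used in \cite{TMP}, and Section \ref{sec:concl} concludes.

\section{$K$-user Cyclic Z-IC with Feedback}\label{sec:model}
Let $K\geq2$. User indices are taken modulo $K$, and logarithms are to base $2$. Both models have the form
\begin{align}
Y_k=AX_k+S_{k+1},\qquad S_{k+1}=BX_{k+1}+Z_k. \label{model}
\end{align}
We call the path from $X_k$ to $Y_k$ the \emph{direct link} of receiver $k$, and the path from $X_{k+1}$ to $Y_k$ its \emph{cross link}.

The messages $W_1,\ldots,W_K$ are independent and uniform. In a code of length $T$, the input $X_{k,t}$ is a function of $(W_k,Y_k^{t-1})$, and receiver $k$ estimates $W_k$ from $Y_k^T$. The feedback capacity region is the closure of the set of rate tuples attainable with vanishing error probability. Let $\Csum$ be its largest sum rate and $\Csym$ its largest common rate. Time sharing among the $K$ rotations of a code shows that $\Csym=\Csum/K$. We are therefore free to treat the users unequally.

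\subsection{Linear Deterministic CZIC}
Fix integers $n\geq1$ and $m\geq0$, and put $q=\max(n,m)$. The signals lie in $\mathbb{F}_2^q$, and
\[
A=D^{q-n},\qquad B=D^{q-m},\qquad Z_k=0,
\]
where $D$ shifts a vector down by one level. Thus $A$ moves the top $n$ bits of its argument to the lowest $n$ levels, and $B$ does the same with the top $m$ bits. The interference parameter is $\alpha=m/n$.

\subsection{Gaussian CZIC}
The signals are real, $A=\sqrt{\SNR}>0$ and $B=\sqrt{\INR}>0$. The noises are standard Gaussian and independent across users and time. Each input has average power $\frac1T\sum_t\mathbb{E}X_{k,t}^2\leq1$. For $\SNR\neq1$, the interference parameter is $\alpha=\log\INR/\log\SNR$. We write
\begin{gather*}
C_{\SNR}=\tfrac12\log(1+\SNR),\quad C_{\INR}=\tfrac12\log(1+\INR),\\
\rho=\SNR/(1+\INR).
\end{gather*}

\section{Main Results}\label{sec:main}
For $\alpha\geq0$, define the linear form
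\begin{align}
F_\alpha(n,m)=
\begin{cases}
n-m+\frac{m}{K}, &0\leq\alpha\leq1/2\\
m+\frac{2n-3m}{K}, &1/2\leq\alpha\leq2/3\\
n-\frac m2, &2/3\leq\alpha\leq1\\
\frac m2, &1\leq\alpha\leq2\\
n+\frac{m-2n}{K}, &\alpha\geq2.
\end{cases}\label{five}
\end{align}
At an endpoint shared by two ranges, either line may be used. The first result is \cite[Theorem 1]{TMP}.

\begin{Theo}\label{thm:LD}
The $K$-user LD-CZIC has $\Csym=F_\alpha(n,m)$. Equivalently, its normalized symmetric feedback capacity is $\Csym/n=F_\alpha(1,\alpha)$.
\end{Theo}

The second is \cite[Theorem 2]{TMP}, with smaller constants in place of the three bits given there.\footnote{In the arXiv text of that theorem, the last numerator is misprinted as $C_{\SNR}-2C_{\INR}$. The proof and the corollary in \cite{TMP} use $C_{\INR}-2C_{\SNR}$, as we do.}

\begin{Theo}\label{thm:G}
For every $\SNR$ and $\INR$, the capacity $\Csym$ of the $K$-user Gaussian CZIC lies between explicit lower and upper bounds that differ by one bit. For every $\alpha\geq0$, both bounds, and hence $\Csym$, are within two bits of $F_\alpha(C_{\SNR},C_{\INR})$.
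\end{Theo}

Since $C_{\INR}/C_{\SNR}\to\alpha$ as $\SNR\to\infty$ with $\alpha$ fixed, the generalized degrees of freedom follow.

\begin{Cor}
For the Gaussian CZIC with fixed $\alpha\geq0$, $\lim_{\SNR\to\infty}\Csym/C_{\SNR}=F_\alpha(1,\alpha)$.
\end{Cor}

We obtain both theorems from one pair of bounds, expressed through the following numbers.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
 & LD model & Gaussian model\\\hline
$g$ & $\max(n,m)$ & $\frac12\log(1+\SNR+\INR)$\\
$d$ & $n$ & $\frac12\log(1+\SNR)$\\
$e$ & $\max(m,n-m)$ & $\frac12\log(1+\rho+\INR)$\\
$p$ & $(n-m)^+$ & $\frac12\log(1+\rho)$\\
$f$ & $m$ & $\frac12\log(1+\INR)$\\\hline
$\delta$ & $0$ & $1/2$
\end{tabular}
\end{center}
Note that $g=p+f$ in both columns. Put
\begin{align}
w=\min\Big\{d,\,e,\,\frac{g+p}{2}\Big\},\quad \Phi=g+p+(K-2)w. \label{Phi}
\end{align}

\begin{Theo}\label{thm:both}
In both models,
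\begin{align}
\Phi-(K+1)\delta\;\leq\;\Csum\;\leq\;\Phi+(K-1)\delta. \label{both}
\end{align}
\end{Theo}

The lower bound is proved in Section \ref{sec:code} and the upper bound in Section \ref{sec:upper}.

Theorem \ref{thm:LD} is the case $\delta=0$. Indeed, the LD column has $g+p=\max(2n-m,m)$, and on the five ranges of $m/n$ in \eqref{five} the minimum $w$ equals $n-m$, $m$, $n-m/2$, $m/2$ and $n$, respectively. Hence, for this column,
\begin{align}
\Phi/K=F_{m/n}(n,m). \label{eval}
\end{align}
This identity holds for all real $n>0$ and $m\geq0$. We use it again in Section \ref{sec:gauss} to deduce Theorem \ref{thm:G}.

\section{A Feedback Coding Scheme for Both Models}\label{sec:code}

\subsection{Input Distribution}
Each input $X$ has a common part $U$. In the LD model, $X$ is uniform and $U=BX$. In the Gaussian model, $X=U+V$, where $U$ and $V$ are independent centered Gaussians with variances $\INR/(1+\INR)$ and $1/(1+\INR)$.

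Let $(U',X')$ be an independent copy of $(U,X)$, and let $Y=AX+BX'+Z$. Define
\begin{gather*}
\hat g=I(X,U';Y),\qquad \hat d=I(X;Y|U'),\\
\hat e=I(X,U';Y|U),\qquad \hat p=I(X;Y|U,U'),\\
\hat f=I(U';Y|X).
\end{gather*}
The first four are the usual Han--Kobayashi quantities, as in \cite{ZhouYu}. We claim that
\begin{align}
\hat x\geq x-\delta\qquad\text{for each } x\in\{g,d,e,p,f\}. \label{hats}
\end{align}

In the LD model, $Y=AX+U'$, so the five quantities are $H(Y)$, $H(Y|U')$, $H(Y|U)$, $H(Y|U,U')$ and $H(Y|X)$. The summands $AX$ and $U'$ are independent and uniform on the lowest $n$ and $m$ levels. Given $U$, the vector $AX$ is uniform on its lowest $(n-m)^+$ levels and fixed on the others. Counting the uniform levels of $Y$ gives $g,d,e,p,f$ exactly.

In the Gaussian model, put
\[
\nu=\mathrm{Var}(Y|X,U')=1+\frac{\INR}{1+\INR}\in[1,2].
\]
The five quantities are $\frac12\log(\sigma^2/\nu)$, with $\sigma^2$ equal to $1+\SNR+\INR$, $\nu+\SNR$, $1+\rho+\INR$, $\nu+\rho$ and $1+\INR$, respectively. This proves \eqref{hats}.

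\subsection{Choice of Rates}
The MAC from $(U,U')$ to $Y$ has the rate constraints
\begin{align}
\begin{split}
R&\leq\Id\triangleq I(U;Y|U')=\hat d-\hat p,\\
R'&\leq\Ic\triangleq I(U';Y|U)=\hat e-\hat p,\\
R+R'&\leq\Is\triangleq I(U,U';Y)=\hat g-\hat p.
\end{split}\label{mac}
\end{align}
The equalities follow from the chain rule and $I(U;Y|X,U')=0$. Since $U'$ is independent of $(U,X)$,
\begin{align}
\Is\leq\Id+\Ic,\qquad \Ic\leq I(U';X,Y|U)=\hat f. \label{indep}
\end{align}
We take the largest symmetric rate $c$ of this MAC, and a second rate $r$ that uses what is left, up to $\hat f$:
\begin{align}
c=\min\{\Id,\Ic,\Is/2\},\quad r=\min\{\Is-c,\hat f\}. \label{rates}
\end{align}
By \eqref{indep}, we have $0\leq c\leq r\leq\max(\Id,\Ic)$. Also $c+r\leq\Is$. Thus \emph{at least one of the pairs $(r,c)$ and $(c,r)$ satisfies \eqref{mac}}. Fix such a pair. Call the link with rate $r$ the \emph{major} link, and the other the \emph{minor} link.

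\subsection{Coding Scheme}
Fix $\epsilon\in(0,1)$ and a block length $N$. By an index of rate $R$ we mean one with $\lfloor2^{N(1-\epsilon)R}\rfloor$ values. Independently for each user $k$, draw common codewords $U_k^N(j,v)$ i.i.d.\ from $P_U$, where $j$ has rate $c$ and $v$ has rate $r-c$. For each of them, draw codewords $X_k^N(j,v,l)$ symbol by symbol from $P_{X|U}$, where the private index $l$ has rate $\hat p$.

Transmission lasts $L+K-1$ blocks. In every block $b$, each user $k$ has fresh messages $j_{k,b}$ and $l_{k,b}$. User $K$ has in addition a stream of messages $v_1,\ldots,v_L$ of rate $r-c$. For $b\notin\{1,\ldots,L\}$, let $v_b=1$ be a dummy value known to everyone. In block $b$, transmitter $k$ sends
\begin{align}
X_k^N\big(j_{k,b},\,v_{b-(K-k)},\,l_{k,b}\big). \label{send}
\end{align}
In other words, it repeats the stream with delay $K-k$. For example, when $K=L=3$ the stream is sent as follows.
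\begin{center}
\begin{tabular}{c|ccccc}
block & 1&2&3&4&5\\\hline
transmitter 3 & $v_1$&$v_2$&$v_3$&--&--\\
transmitter 2 & --&$v_1$&$v_2$&$v_3$&--\\
transmitter 1 & --&--&$v_1$&$v_2$&$v_3$
\end{tabular}
\end{center}

We use three standard random coding bounds \cite[Chs.~3 and 4]{EGK}. Consider one block in which the transmitted indices are independent of the codebooks. Averaged over the codebooks, each of the following tasks can be done with error probability tending to $0$ as $N\to\infty$.
\begin{itemize}
\item[(i)] Find the index pair of $U_{k+1}^N$ from $(X_k^N,Y_k^N)$, if its rate is at most $I(U';X,Y)=\hat f$.
\item[(ii)] Find the unknown indices of $U_k^N$ and $U_{k+1}^N$ from $Y_k^N$, if their rates $(R,R')$ satisfy \eqref{mac}.
\item[(iii)] Find the private index of $X_k^N$ from $Y_k^N$ and the indices of both common codewords, if its rate is at most $I(X;U',Y|U)=\hat p$.
\end{itemize}
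Here (ii) is the MAC coding theorem, and (i) and (iii) are point-to-point coding with side information. The factor $1-\epsilon$ makes every constraint on a positive rate strict, and an index of rate zero needs no decoding.

\paragraph{Decoding at the transmitters}
After each block, transmitter $k<K$ applies (i) to its feedback, which is possible because $r\leq\hat f$. It learns the stream index just sent by transmitter $k+1$. This is the index that \eqref{send} requires it to send in the next block.

\paragraph{Decoding at the receivers}
Receiver $k$ waits until the last block has ended. Each of $v_1,\ldots,v_L$ has by then appeared once on each of its links. The two links have different delays, because all $K$ transmitters do. If the major link has the smaller delay, the receiver processes the blocks in increasing order. Otherwise it processes them in decreasing order. In either case it meets each stream message on the major link before meeting it on the minor link.

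Consequently, when the receiver comes to a block, it knows the stream index on the minor link, which is either a dummy or already decoded. The unknown common indices have rate $c$ on the minor link and at most $r$ on the major link. The receiver finds them by (ii), and then finds $l_{k,b}$ by (iii). In the end every receiver has its own fresh messages and the whole stream. In particular, the stream has reached receiver $K$.

\paragraph{Probability of error}
Consider an ideal system in which every encoding and decoding step is handed the true values of the indices that earlier steps should have supplied. There (i)--(iii) apply, and the number of steps does not depend on $N$. So the probability that any step fails tends to $0$. If none fails, the actual system coincides with the ideal one, by induction over the steps. Hence there are fixed codebooks with vanishing error probability.

In the Gaussian model we enforce the power constraint as usual, by drawing the codewords with slightly reduced variances and sending zero in place of any codeword of power above $1$. The latter event has vanishing probability, and the strict rate constraints persist by continuity.

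\subsection{Achievable Sum Rate}
Let $N\to\infty$, then $L\to\infty$ and $\epsilon\to0$. Every user obtains the rate
\[
\hat w\triangleq c+\hat p=\min\{\hat d,\hat e,(\hat g+\hat p)/2\},
\]
and user $K$ obtains $r-c$ more. Since $r=\min\{\hat g-\hat w,\hat f\}$,
\begin{align*}
\Csum&\geq K\hat w+r-c\\
&=(K-2)\hat w+\hat p+\min\{\hat g,\hat w+\hat f\}.
\end{align*}
By \eqref{hats}, $\hat w\geq w-\delta$ and $\hat p\geq p-\delta$. The last minimum is at least $g-2\delta$, because $\hat w\geq\hat p$ and $p+f=g$. Therefore $\Csum\geq\Phi-(K+1)\delta$, which is the lower bound in \eqref{both}.

\begin{Rem}
The rate $\hat w$ needs no feedback. In this scheme feedback adds exactly one stream, whose rate $r-c$ does not depend on $K$. Sharing that stream among the users produces the $1/K$ terms in \eqref{five}.
\end{Rem}

\section{Upper Bounds on the Feedback Sum-Capacity}\label{sec:upper}
Consider any sequence of codes with rates $R_1,\ldots,R_K$, length $T\to\infty$ and vanishing error probability. Bold letters denote sequences of length $T$. We write $h$ for entropy in the LD model and for differential entropy in the Gaussian model. For side information $\cG$, put
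\[
J_k(\cG)=\tfrac1T\big[h(\bY_k|\cG)-h(\bZ_k)\big].
\]
Enlarging $\cG$ cannot increase $J_k(\cG)$. The following lemma is proved in the appendix.

\begin{Lem}\label{lem:genie}
Let $(k_1,\ldots,k_\ell)$ be a list of distinct users. Let $\cG_j$ consist of $(W_k,\bZ_k)$ for all unlisted users $k$, and of $(W_k,\bY_k)$ for $k=k_1,\ldots,k_{j-1}$. Then
\[
\sum_{j=1}^{\ell}R_{k_j}\leq\sum_{j=1}^{\ell}J_{k_j}(\cG_j)+o(1).
\]
\end{Lem}

\subsection{Bounds for One Receiver}
We claim that
\begin{align}
\begin{aligned}
J_k(\varnothing)&\leq g+\delta, & J_k(\bX_{k+1})&\leq d,\\
J_k(\bS_k)&\leq e+\delta, & J_k(\bS_k,\bX_{k+1})&\leq p.
\end{aligned}\label{four}
\end{align}
In the LD model, $AX_k$ and $BX_{k+1}$ occupy the lowest $n$ and $m$ levels, and $S_k$ determines all but the lowest $(n-m)^+$ levels of $AX_k$. So at most $g$, $d$, $e$ and $p$ levels of each output are undetermined in the four cases.

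In the Gaussian model, put
\[
\tilde X_k=AX_k-\frac{AB}{1+B^2}S_k=\frac{A(X_k-BZ_{k-1})}{1+B^2}.
\]
The noises at time $t$ are independent of each other and of the inputs at time $t$, so $\tilde X_k$ has average power at most $\rho$. Subtracting known terms from $Y_k$ leaves, in the four cases,
\begin{align*}
&AX_k+BX_{k+1}+Z_k, && AX_k+Z_k,\\
&\tilde X_k+BX_{k+1}+Z_k, && \tilde X_k+Z_k.
\end{align*}
Since $(x+y)^2\leq2x^2+2y^2$, their average powers are at most
\begin{align*}
&1+2(\SNR+\INR), && 1+\SNR,\\
&1+2(\rho+\INR), && 1+\rho.
\end{align*}
A sequence of average power at most $P$ has differential entropy at most $h(\bZ_k)+\frac T2\log P$. This proves \eqref{four}.

\subsection{Bounds on the Sum Rate}
The pair $(W_k,\bY_k)$ determines $\bX_k$, and hence also $\bS_{k+1}=\bY_k-A\bX_k$. We apply Lemma \ref{lem:genie} and \eqref{four} to three lists, bounding the first term by $g+\delta$ each time.

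For the list $(1,2,\ldots,K)$, the side information of each user $k\geq2$ determines $\bS_k$. That of user $K$ also determines $\bX_{K+1}=\bX_1$. Hence
\begin{align}
\Csum\leq g+\delta+(K-2)(e+\delta)+p. \label{ub1}
\end{align}

For the list $(K,K-1,\ldots,1)$, the side information of each user $k<K$ determines $\bX_{k+1}$. That of user $1$ also determines $\bS_1$. Hence
\begin{align}
\Csum\leq g+\delta+(K-2)d+p. \label{ub2}
\end{align}

For the list $(1,2)$, the side information of user $2$ determines $\bX_1$ and $\bS_2$. Running encoder $k$ on the channel \eqref{model} shows that $\bX_k$ is a function of $(W_k,\bZ_k,\bX_{k+1})$. So the side information determines $\bX_K,\ldots,\bX_3$ in turn; if $K=2$, then $\bX_3$ is $\bX_1$. Thus $R_1+R_2\leq g+\delta+p$. Summing over the $K$ rotations gives
\begin{align}
\Csum\leq g+p+(K-2)\frac{g+p}{2}+\frac K2\delta. \label{ub3}
\end{align}

In each of \eqref{ub1}--\eqref{ub3} the coefficient of $\delta$ is at most $K-1$. Taking their minimum gives $\Csum\leq\Phi+(K-1)\delta$. This completes the proof of Theorem \ref{thm:both}, and with it that of Theorem \ref{thm:LD}.

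\section{Constant Gap for the Gaussian CZIC}\label{sec:gauss}
Dividing \eqref{both} by $K$ gives
\begin{align}
\frac\Phi K-\frac{K+1}{2K}\leq\Csym\leq\frac\Phi K+\frac{K-1}{2K}, \label{onebit}
\end{align}
and these bounds differ by one bit. To prove Theorem \ref{thm:G}, it remains to compare them with $F_\alpha(n,m)$, where now $(n,m)=(C_{\SNR},C_{\INR})$. Write $F(n,m)=F_{m/n}(n,m)$.

First, each of the Gaussian values of $g,d,e,p,f$ exceeds the LD expression at $(n,m)$ by an amount in $[0,1/2]$. For $d$ and $f$ the two are equal. For $g$, the number $1+\SNR+\INR$ lies between the maximum and the sum of $2^{2n}$ and $2^{2m}$. For $e$, the number $1+\rho+\INR$ lies between the maximum and the sum of $2^{2m}$ and $2^{2(n-m)}$. For $p$, use $p=g-f$. By \eqref{Phi} and \eqref{eval},
\[
0\leq\Phi/K-F(n,m)\leq1/2.
\]
So both bounds in \eqref{onebit} are within one bit of $F(n,m)$.

Second, we account for the difference between $m/n$ and $\alpha$. For $x>0$ and $0\leq\theta\leq1$,
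\[
(1+x)^\theta\leq1+x^\theta\leq2(1+x)^\theta.
\]
If $\alpha\leq1$, taking $(x,\theta)=(\SNR,\alpha)$ gives $|m-\alpha n|\leq1/2$. If $\alpha\geq1$, taking $(x,\theta)=(\INR,1/\alpha)$ gives $|n-m/\alpha|\leq1/2$. Thus, by changing one coordinate by at most $1/2$, we can move $(n,m)$ onto the ray of slope $\alpha$, where $F=F_\alpha$. The function $F$ is continuous and piecewise linear, and every coefficient of $n$ or $m$ in \eqref{five} has absolute value at most $1$. The move therefore changes each of $F$ and $F_\alpha$ by at most $1/2$, so
\[
|F(n,m)-F_\alpha(n,m)|\leq1.
\]
The two estimates together prove Theorem \ref{thm:G}.

\section{Conclusions}\label{sec:concl}
The symmetric feedback capacity of the CZIC is attained, exactly in the LD model and within one bit in the Gaussian model, by adding one relayed stream to a Han--Kobayashi code and rotating the owner of the stream. The argument holds for every $K\geq2$ and all channel gains. It uses long random codes, so the LD feedback schemes of \cite{TMP} keep the practical advantage of being explicit and of length $K$. We have not considered the variant with global feedback, which \cite{TMP} treats separately.

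\section{Appendix}
\subsection{Proof of Lemma \ref{lem:genie}}
Let $W_{[j]}$ and $\bY_{[j]}$ be the messages and the outputs of the first $j$ listed users. Recall that $\cG_1$ consists of the messages and noises of the unlisted users. Put
\[
\eta_j=h(\bY_{[j]}|W_{[j]},\cG_1),\qquad \eta_0=0.
\]
In the Gaussian model, the noise and the power constraint make all these entropies finite. The message $W_{k_j}$ is independent of $(W_{[j-1]},\cG_1)$ and is decoded from $\bY_{k_j}$. Fano's inequality and the chain rule therefore give
\begin{align*}
TR_{k_j}-o(T)&\leq I(W_{k_j};\bY_{[j]}|W_{[j-1]},\cG_1)\\
&=h(\bY_{k_j}|\cG_j)+\eta_{j-1}-\eta_j.
\end{align*}
Summing over $j$, we obtain
\[
T\sum_{j=1}^{\ell}R_{k_j}\leq\sum_{j=1}^{\ell}h(\bY_{k_j}|\cG_j)-\eta_\ell+o(T).
\]
Now expand $\eta_\ell$ by the chain rule in time. By induction on $t$, all inputs up to time $t$ are determined by the $K$ messages, the unlisted noises and the listed outputs before time $t$. Given these variables, the listed outputs at time $t$ are known translates of the listed noises at time $t$, which are independent of the conditioning. Hence $\eta_\ell=\sum_{j}h(\bZ_{k_j})$, and dividing by $T$ proves the lemma. \hfill$\square$

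\end{document}
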